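\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\got}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Chol}{\mathcal{C}_{\mathrm{hol}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prk}{\mathrm{pr}_{\got{k}}}

\title{On Deltour's generalization of a theorem of McDuff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deltour's theorem that a holomorphic coadjoint orbit is equivariantly symplectomorphic to the product of a compact coadjoint orbit and a symplectic vector space. It uses one Moser isotopy, along a path of coadjoint orbits whose limit is the product.
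\end{abstract}

\maketitle

\section{Introduction}

This note concerns the global symplectic normal form of holomorphic coadjoint orbits.

Throughout, $G$ is a connected noncompact real semisimple Lie group with finite center, $K$ is a maximal compact subgroup, and $\got{g}=\got{k}\oplus\got{p}$ is the corresponding Cartan decomposition. We suppose that $G/K$ is Hermitian, and fix an element $z_0$ of the center of $\got{k}$ with $\ad(z_0)^2=-\id$ on $\got{p}$. We identify $\got{g}^*$ with $\got{g}$ by means of $\langle\cdot,\cdot\rangle:=-B_{\got{g}}$, where $B_{\got{g}}$ is the Killing form. Coadjoint orbits then become adjoint orbits, and the Kirillov-Kostant-Souriau symplectic form of $G\cdot\lambda$ reads
\[
\Omega_{G\cdot\lambda}|_{\xi}\bigl([X,\xi],[Y,\xi]\bigr)=\langle\xi,[X,Y]\rangle,
\qquad \xi\in G\cdot\lambda,\quad X,Y\in\got{g}.
\]
For $\lambda\in\got{k}$, the same formula defines $\Omega_{K\cdot\lambda}$. The space $\got{p}$ carries the constant symplectic form
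\[
\Omega_{\got{p}}(A,B):=\langle z_0,[A,B]\rangle=B_{\got{g}}(A,[z_0,B]).
\]
An orbit is \emph{holomorphic} when it meets the chamber $\Chol$ recalled in paragraph \ref{subsection:chamber}. The basic example is $G\cdot z_0\simeq G/K$, which is symplectomorphic to a vector space by a theorem of McDuff \cite{mcduff}. The following extension was conjectured by Paradan \cite{paradan} and proved by Deltour \cite{deltour_thesis,deltour}. In it, $K$ acts diagonally on $K\cdot\lambda\times\got{p}$.

\begin{thm}[Deltour]
\label{thm:main}
For every $\lambda\in\Chol$, there is a $K$-equivariant diffeomorphism $F:K\cdot\lambda\times\got{p}\to G\cdot\lambda$ such that
\[
F^*\Omega_{G\cdot\lambda}=\Omega_{K\cdot\lambda}\oplus\Omega_{\got{p}}
\]
and $F(\xi,0)=\xi$ for all $\xi\in K\cdot\lambda$.
\end{thm}

The moment maps of the two sides are the projection $\prk:G\cdot\lambda\to\got{k}$ along $\got{p}$, and $\Phi_0(\xi,Z):=\xi+\frac12[Z,[Z,z_0]]$. Our map satisfies $\prk\circ F=\Phi_0$. Intersecting the two images with a Weyl chamber of $K$, one recovers, as in \cite{deltour}, a result on moment polyhedra due to Nasrin \cite{nasrin} (for $\lambda$ central in $\got{k}$) and to Paradan \cite{paradan}.

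\begin{cor}[Nasrin, Paradan]
For $\lambda\in\Chol$, the Hamiltonian $K$-manifolds $G\cdot\lambda$ and $K\cdot\lambda\times\got{p}$ have the same moment polyhedron.
\end{cor}

For $G/K$ itself, Di Scala and Loi \cite{discala_loi} gave explicit Darboux coordinates, and the linearization theorem of Karshon and Ziltener \cite{karshon_ziltener} also applies. The latter requires an exact symplectic form, which excludes the orbits for which $K\cdot\lambda$ is not a point. For general $\lambda$, the only proof known to us is Deltour's. It composes three Moser isotopies. The first treats $G/K$, the second multiplies the form of $G/K$ by a large constant, and the third follows a line segment from the resulting product form to the form of $G\cdot\lambda$. Its main difficulty is to show, by a spectral estimate, that this segment consists of nondegenerate forms.

Here we move the orbit instead. As $s\to+\infty$, the orbit $G\cdot(\lambda+sz_0)$, with its $\got{p}$-coordinate suitably dilated, tends to $K\cdot\lambda\times\got{p}$. The parameter $t=1/(1+s)$ turns this family into a path of forms which is smooth on the closed interval $[0,1]$. Each form on the path is that of a coadjoint orbit or of the product, so nondegeneracy is automatic, and the path comes with explicit primitives. One isotopy then proves the theorem, with no separate treatment of $G/K$.

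Several of the ideas used are not ours. Moser's method \cite{moser} is combined with proper moment maps in the work of Karshon and Tolman (see for instance \cite{karshon_tolman}) and in \cite[Section 3]{deltour}. For $\lambda=z_0$, our path is a reparametrization of the one in \cite[Section 4]{deltour}. The pairing that gives inequality \eqref{eq:proper} below is adapted from \cite[Section 5.1]{deltour}. The limit $s\to+\infty$ is a classical counterpart of the contractions to Heisenberg algebras familiar in representation theory, see \cite{rowe,cahen}. No result of these papers is used in the proof.

Section \ref{section:preliminaries} collects standard facts and parametrizes the orbits. The path of forms is constructed in section \ref{section:path}, and Theorem \ref{thm:main} is proved in section \ref{section:proof}.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{The Cartan decomposition}

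The following facts can be found in \cite[Chapter VI]{knapp}. The group $K$ is connected, so it fixes $z_0$, and $(k,Z)\mapsto e^Zk$ is a diffeomorphism from $K\times\got{p}$ onto $G$. For $Z\in\got{p}$, the operator $\ad(Z)$ sends $\got{k}$ into $\got{p}$ and $\got{p}$ into $\got{k}$. The subspaces $\got{k}$ and $\got{p}$ are orthogonal for $\langle\cdot,\cdot\rangle$. The form $B_\theta$, obtained from $\langle\cdot,\cdot\rangle$ by changing its sign on $\got{p}$, is a $K$-invariant inner product, whose norm we write $\|\cdot\|$. For $B_\theta$, the operator $\ad(X)$ is skew-symmetric if $X\in\got{k}$ and symmetric if $X\in\got{p}$. In particular,
\begin{equation}
\label{eq:squares}
\langle\ad(Z)^{2n}\eta,\eta\rangle=\|\ad(Z)^n\eta\|^2,\qquad \eta\in\got{k},\ Z\in\got{p}.
\end{equation}

We write $g^{-1}dg$ for the left-invariant Maurer-Cartan form. The differential of the exponential map is given by \cite[Theorem 1.5.3]{duistermaat_kolk}:
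\begin{equation}
\label{eq:dexp}
e^{-Z}d(e^Z)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j!}\ad(Z)^{j-1}dZ.
\end{equation}
Finally, for $\mu\in\got{g}$, the orbit map $\pi_\mu:g\mapsto g\cdot\mu$ satisfies
\begin{equation}
\label{eq:KKS}
\pi_\mu^*\Omega_{G\cdot\mu}=-d\langle\mu,g^{-1}dg\rangle,
\end{equation}
since both sides take the value $\langle\mu,[X,Y]\rangle$ on left-invariant vector fields $X,Y$. The same formula holds for the orbits of $K$.

\subsection{The holomorphic chamber}
\label{subsection:chamber}

Let $\got{t}$ be the Lie algebra of a maximal torus of $K$; it contains $z_0$. The eigenvalues of $H\in\got{t}$ on $\got{p}_\C$ are the numbers $\pm i\beta(H)$, where $\beta$ runs over the set $\got{R}_n^+$ of noncompact roots with $\beta(z_0)=1$. The \emph{holomorphic chamber} $\Chol$ consists of the elements $\lambda$ of a fixed Weyl chamber of $K$ in $\got{t}$ such that $\beta(\lambda)>0$ for all $\beta\in\got{R}_n^+$.

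Fix $\lambda\in\Chol$ and put $M:=K\cdot\lambda\times\got{p}$. For $\xi\in K\cdot\lambda$, let
\[
\xi_t:=t\xi+(1-t)z_0,
\]
so that $(k\cdot\xi)_t=k\cdot\xi_t$ for $k\in K$. For $0<t\leq1$, define $\mu_t:=t^{-1}\lambda_t=\lambda+\frac{1-t}{t}z_0$ and
\[
\Gamma_t:M\longrightarrow G\cdot\mu_t,\qquad \Gamma_t(\xi,Z):=t^{-1}e^{\sqrt{t}Z}\cdot\xi_t.
\]

\begin{lem}
\label{lem:Gamma}
There is a constant $c>0$ such that
\begin{equation}
\label{eq:lower}
\|[Z,\xi_t]\|\geq c\|Z\|\qquad\text{for all }(\xi,Z)\in M,\ t\in[0,1].
\end{equation}
For $0<t\leq1$, the map $\Gamma_t$ is a $K$-equivariant diffeomorphism.
\end{lem}

\begin{proof}
Let $c$ be the smallest of the numbers $1$ and $\beta(\lambda)$, $\beta\in\got{R}_n^+$. Then $\beta(\lambda_t)=t\beta(\lambda)+1-t\geq c$, so the eigenvalues of the skew-symmetric operator $\ad(\lambda_t)|_{\got{p}}$ have modulus at least $c$. This gives \eqref{eq:lower} for $\xi=\lambda$, hence for every $\xi$ by $K$-invariance.

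Suppose that $e^Zk$ fixes $\mu_t$, and put $\xi=k\cdot\lambda$. Then $e^Z\cdot\xi_t$ lies in $\got{k}$, so its $\got{p}$-component $\sinh(\ad Z)\xi_t$ is zero. As $\ad(Z)$ is symmetric, this forces $[Z,\xi_t]=0$, and $Z=0$ by \eqref{eq:lower}. The stabilizer of $\mu_t$ in $G$ is therefore $K_{\mu_t}=K_\lambda$. Thus $\Gamma_t$ is the diffeomorphism $K/K_\lambda\times\got{p}\to G/K_\lambda$ induced by $(k,Z)\mapsto e^{\sqrt{t}Z}k$. It is equivariant because $ke^Zk^{-1}=e^{k\cdot Z}$.
\end{proof}

\section{A path of symplectic forms}
\label{section:path}

\subsection{The forms $\Omega_t$}

On $M$, consider the $K$-invariant forms
\begin{equation}
\label{eq:alpha}
\alpha_t:=\sum_{n\geq1}\frac{t^{n-1}}{(2n)!}\bigl\langle\xi_t,\ad(Z)^{2n-1}dZ\bigr\rangle,
\qquad
\Omega_t:=\Omega_{K\cdot\lambda}+d\alpha_t,
\end{equation}
where $\Omega_{K\cdot\lambda}$ is pulled back from the first factor. The series is entire in $(t,\xi,Z)$, so these forms depend smoothly on $t\in\R$, including at $t=0$.

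\begin{lem}
\label{lem:path}
We have $\Omega_0=\Omega_{K\cdot\lambda}\oplus\Omega_{\got{p}}$, and $\Omega_t=\Gamma_t^*\Omega_{G\cdot\mu_t}$ for $0<t\leq1$. In particular, $\Omega_t$ is symplectic for every $t\in[0,1]$.
\end{lem}

\begin{proof}
Since $\alpha_0=\frac12\langle z_0,[Z,dZ]\rangle$, we have $d\alpha_0=\Omega_{\got{p}}$.

Let $0<t\leq1$, and let $q:K\times\got{p}\to M$ be the surjective submersion $(k,Z)\mapsto(k\cdot\lambda,Z)$. Then $\Gamma_t\circ q=g\cdot\mu_t$ with $g=e^{\sqrt{t}Z}k$, and \eqref{eq:dexp} gives
\[
g^{-1}dg=k^{-1}dk+\Ad(k^{-1})\sum_{j\geq1}\frac{(-1)^{j-1}t^{j/2}}{j!}\ad(Z)^{j-1}dZ.
\]
Pair this with $\mu_t\in\got{k}$. The terms with $j$ odd lie in $\got{p}$ and drop out. Since $k\cdot\mu_t=t^{-1}(k\cdot\lambda)_t$, the remaining ones yield
\[
\langle\mu_t,g^{-1}dg\rangle=\langle\lambda,k^{-1}dk\rangle+\tfrac{1-t}{t}\langle z_0,k^{-1}dk\rangle-q^*\alpha_t.
\]
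The form $\langle z_0,k^{-1}dk\rangle$ is closed, because $z_0$ is orthogonal to $[\got{k},\got{k}]$. Applying $-d$, and using \eqref{eq:KKS} for $G$ and for $K$, we obtain
\[
q^*\Gamma_t^*\Omega_{G\cdot\mu_t}=q^*(\Omega_{K\cdot\lambda}+d\alpha_t).
\]
As $q^*$ is injective and $\Gamma_t$ is a diffeomorphism, the lemma follows.
\end{proof}

\subsection{The moment maps $\Phi_t$}

An element $X\in\got{k}$ generates the vector field $X_M(\xi,Z)=([X,\xi],[X,Z])$ on $M$. Define $\Phi_t:M\to\got{k}$ by
\begin{equation}
\label{eq:Phi}
\langle\Phi_t,X\rangle:=\langle\xi,X\rangle-\alpha_t(X_M).
\end{equation}
The definition of $\Omega_{K\cdot\lambda}$ gives $\imath(X_M)\Omega_{K\cdot\lambda}=d\langle\xi,X\rangle$, and the invariance of $\alpha_t$ gives $\imath(X_M)d\alpha_t=-d(\alpha_t(X_M))$. Hence $\Phi_t$ is a moment map:
\begin{equation}
\label{eq:moment}
d\langle\Phi_t,X\rangle=\imath(X_M)\Omega_t.
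\end{equation}
Substituting $[X,Z]=-\ad(Z)X$ for $dZ$ in \eqref{eq:alpha}, we find
\begin{equation}
\label{eq:Phi_series}
\Phi_t(\xi,Z)=\xi+\sum_{n\geq1}\frac{t^{n-1}}{(2n)!}\ad(Z)^{2n}\xi_t.
\end{equation}
Thus $\Phi_0$ is the map of the introduction, and $\Phi_1=\cosh(\ad Z)\xi=\prk\circ\Gamma_1$.

These maps are proper, uniformly in $t\in[0,1]$. Indeed, \eqref{eq:Phi_series}, \eqref{eq:squares} and \eqref{eq:lower} give
\[
\langle\Phi_t(\xi,Z)-\xi,\xi_t\rangle
=\sum_{n\geq1}\frac{t^{n-1}}{(2n)!}\|\ad(Z)^n\xi_t\|^2\geq\frac{c^2}{2}\|Z\|^2.
\]
Both $\|\xi\|$ and $\|\xi_t\|$ are at most $R:=\max(\|\lambda\|,\|z_0\|)$, so the Cauchy-Schwarz inequality yields
\begin{equation}
\label{eq:proper}
\frac{c^2}{2}\|Z\|^2\leq R\bigl(\|\Phi_t(\xi,Z)\|+R\bigr)
\qquad\text{for all }(\xi,Z)\in M,\ t\in[0,1].
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{section:proof}

Write $\dot\alpha_t=\frac{d}{dt}\alpha_t$. By Lemma \ref{lem:path}, the equation
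\[
\imath(V_t)\Omega_t=-\dot\alpha_t,\qquad t\in[0,1],
\]
defines a smooth $K$-invariant time-dependent vector field $V_t$ on $M$. Let $x(t)$ be a maximal integral curve of $V_t$, starting at any point and at any time of $[0,1]$. For $X\in\got{k}$, equations \eqref{eq:Phi} and \eqref{eq:moment} give
\[
\frac{d}{dt}\bigl\langle\Phi_t(x(t)),X\bigr\rangle=-\dot\alpha_t(X_M)+\Omega_t(X_M,V_t)=0.
\]
So $\Phi_t(x(t))$ is constant. By \eqref{eq:proper} and the compactness of $K\cdot\lambda$, the curve stays in a compact subset of $M$, and it is therefore defined on all of $[0,1]$.

Consequently, $V_t$ generates $K$-equivariant diffeomorphisms $\rho_t$ of $M$, for $t\in[0,1]$, with $\rho_0=\id$ and $\Phi_t\circ\rho_t=\Phi_0$. By Cartan's formula,
\[
\frac{d}{dt}\rho_t^*\Omega_t=\rho_t^*\bigl(d\,\imath(V_t)\Omega_t+d\dot\alpha_t\bigr)=0,
\]
whence $\rho_1^*\Omega_1=\Omega_0$. Every term of \eqref{eq:alpha} vanishes at the points where $Z=0$, for all $t$. Hence so does $V_t$, and $\rho_1$ fixes $K\cdot\lambda\times\{0\}$ pointwise.

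Now set $F:=\Gamma_1\circ\rho_1$. Since $\mu_1=\lambda$, Lemmas \ref{lem:Gamma} and \ref{lem:path} show that $F$ is a $K$-equivariant diffeomorphism from $M$ onto $G\cdot\lambda$, with
\[
F^*\Omega_{G\cdot\lambda}=\rho_1^*\Omega_1=\Omega_{K\cdot\lambda}\oplus\Omega_{\got{p}}.
\]
Finally, $F(\xi,0)=\Gamma_1(\xi,0)=\xi$ and $\prk\circ F=\Phi_1\circ\rho_1=\Phi_0$. This proves the theorem and its corollary. \qed

\end{document}
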